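\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[UNAVOIDABLE FLIPS AND CONTRACTIONS]{UNAVOIDABLE 3-FOLD FLIPS AND
CONTRACTIONS OF A SURFACE TO A CURVE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14E30, 14E07; Secondary 14E05}

\begin{abstract}
A Cremona transformation of $\p^3$ can be factored into Sarkisov links in many
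ways. We construct transformations all of whose factorizations contain a flip,
a contraction of a surface to a curve that is not a local complete
intersection, and a contraction of a surface to a curve through a singular
point. Every planar double or triple point can be forced on a center as well.
The transformations that avoid any one of these features lie in the kernel of a
surjection from $\Bir(\p^3)$ onto a free product of uncountably many groups of
order two. We also construct a smooth 3-fold of general type whose minimal
models cannot be reached by flops and divisorial contractions.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Birational maps of surfaces are built from one local operation, the blow up of
a smooth point. In dimension three, the minimal model program and the Sarkisov
program \cite{Cor95,HM13} use divisorial contractions, flips and flops of
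terminal 3-folds, and each of these comes in infinitely many forms.

Consider a contraction $E\subset Y\to\Gamma\subset X$ of a surface to a curve.
If $Y$ is Gorenstein, then $X$ is smooth along $\Gamma$, the singularities of
$\Gamma$ are planar, and $Y$ is the ordinary blow up \cite{Cut88}. Tziolas
\cite{Tz01} began the study of the remaining contractions with smooth curves
through singular points. Singular curves were treated by Prokhorov and Reid
\cite{PR16} and by Ducat \cite{Duc14}. Chen, Chen and Chen \cite{CCC24}
describe all such contractions as weighted blow ups, and classify them when the
curve is smooth.

The purpose stated in \cite{Tz01} is to understand birational maps between Mori
fiber spaces. It is argued there that smooth curves are the main case for this
purpose, and an expectation of Reid is recorded, in the context of Fano
3-folds, that maximal centers are at worst nodal. Now a birational map has many
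factorizations, so one can hope to replace a complicated link by a chain of
simple ones. This raises a basic question: which local steps are really needed?
For instance, is every Cremona transformation of $\p^3$ a product of links that
involve only Gorenstein varieties, or only nodal centers, or no flips?

Theorem~\ref{main} answers the last three questions in the negative. It shows
that the simplest contraction of \cite{Tz01}, the simplest contraction of
\cite{PR16} and the flip of Francia \cite{Fra80} are all needed to generate
$\Bir(\p^3)$. It also shows that no finite list of singularities of centers is
sufficient.

The same question arises for the minimal model program. Chen and Hacon
\cite{CH11} factor every flip into flops, divisorial contractions and inverses
of divisorial contractions. If one starts from a smooth 3-fold, one might expect
the inverses to cancel against earlier contractions, as they do for Francia's
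flip. Theorem~\ref{mmp} shows that this fails in general.

The proof of Theorem~\ref{main} has a global and a local part. The global part
is a homomorphism of Blanc and Yasinsky \cite{BY20} that counts Bertini links
of large genus. It rests on \cite{BLZ21}, and goes back to \cite{LZ20} for
surfaces. Zikas \cite{Zik21} obtained related homomorphisms from links of
$\p^3$ with smooth centers. The homomorphism of \cite{BY20} sees only the
generic fiber of a link, so by itself it says nothing about flips or
singularities. The new part is the construction of links whose generic fiber
determines the whole link near prescribed special fibers. This is done in
Propositions~\ref{unique} and~\ref{normal} and in section~6.

We do not determine all the steps that are unavoidable. We work over $\C$.

\section{Unavoidable steps}

Mori fiber spaces are projective, $\Q$-factorial and terminal. Divisorial
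contractions and flips are extremal and $K$-negative, and they, like flops, are
maps between $\Q$-factorial terminal 3-folds. A \emph{factorization} of
$\varphi\in\Bir(\p^3)$ is an expression of $\varphi$ as a product of Sarkisov
links and isomorphisms of Mori fiber spaces.

\begin{definition}\label{types}
We consider the following \emph{local types}. In the first three,
$Y\to X$ is a divisorial contraction to a curve $\Gamma$, and $P\in\Gamma$.
\begin{enumerate}
\item[(a)] $P\in X$ is smooth and $P\in\Gamma$ is analytically isomorphic to a
given reduced plane curve germ $\gamma$ of multiplicity $2$ or $3$. Each
$\gamma$ counts as a separate type.
\item[(b)] $P\in X$ is smooth and $P\in\Gamma$ consists of three smooth branches
with linearly independent tangents.
\item[(c)] $P\in X$ is an ordinary double point and $P\in\Gamma$ is smooth.
\item[(d)] Francia's flip: the flipped curve is a smooth rational curve in the
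smooth locus, with normal bundle $\sO(-1)\oplus\sO(-2)$.
\end{enumerate}
A type \emph{occurs} in a link if it is the germ, along a connected fiber, of
one of the steps of the link or of the inverse of such a step.
\end{definition}

Type (b) appears in \cite{PR16}; its center is not a local complete
intersection. Type (c) belongs to the $A_1$ case of \cite[Theorem 5.1]{Tz01}.

\begin{theorem}\label{main}
Let $\tau_1,\dots,\tau_s$ be a list of local types, with repetitions allowed.
There are a set $I$ of the cardinality of the continuum and a split surjective
homomorphism
\[
\Phi:\Bir(\p^3)\longrightarrow \mathop{\ast}_{I}\,\Z/2
\]
with the following property. If $\Phi(\varphi)\neq1$, then every factorization
of $\varphi$ contains a link over $\p^1$ in which $\tau_1,\dots,\tau_s$ all
occur, over $s$ distinct points of $\p^1$.
\end{theorem}

The proof is given in section~6.

\begin{corollary}
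Let $N\subset\Bir(\p^3)$ be the normal subgroup generated by the maps that have
a factorization with at least one of the following properties:
\begin{enumerate}
\item all its varieties are Gorenstein;
\item it contains no flip and no inverse flip;
\item all its one-dimensional centers are local complete intersections;
\item all its one-dimensional centers lie in the smooth locus.
\end{enumerate}
Then $\Bir(\p^3)/N$ surjects onto a free product of continuum many copies of
$\Z/2$. The same holds if $N$ is defined by restricting the singularities of
one-dimensional centers to a fixed finite list, or by a fixed bound on the
number of non-Gorenstein points of each variety.
\end{corollary}

\begin{proof}
For the first statement apply the theorem to the list (b), (c), (d). For the
second take a germ $x^2=t^k$ that is not in the given list. For the third repeat
(d) sufficiently many times.
\end{proof}

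\begin{theorem}\label{mmp}
There is a smooth projective 3-fold $W$ of general type such that no sequence of
flops and divisorial contractions starting from $W$ reaches a minimal model.
\end{theorem}

This is proved in section~7, independently of the other sections.

\section{Some lemmas on surfaces}

We use three singular del Pezzo surfaces $\Sigma_2,\Sigma_3,\Sigma_4$ of degree
$1$. Their minimal resolutions are denoted by $\wt\Sigma_\mu$.

For $\mu=2,3$, there is a rational elliptic surface with a section whose
singular fibers are one $I_\mu$ and $12-\mu$ fibers $I_1$ \cite{Per90}. Contract
the section and the fiber components that miss it, and call the result
$\Sigma_\mu$. Its only singularity is an $A_{\mu-1}$ point. Every
$C\in|-K_{\Sigma_\mu}|$ is irreducible and pulls back to a nodal curve on
$\wt\Sigma_\mu$. Hence $(\Sigma_\mu,C)$ is log canonical.

Let $\wt\Sigma_4$ be the blow up of $\p^2$ at eight general points
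$p_1,\dots,p_8$ of a smooth conic and at a general point $p_0$. Let $Q$ be the
transform of the conic, and $|C|$ the pencil of lines through $p_0$. Then
\[
Q^2=-4,\qquad Q\cdot C=2,\qquad -K_{\wt\Sigma_4}\sim Q+C.
\]
Each singular member of $|C|$ consists of two $(-1)$-curves, each meeting $Q$
once. Thus $-K_{\wt\Sigma_4}$ is positive on every curve other than $Q$, and $Q$
is the only curve of square less than $-1$. Contracting $Q$ gives a surface
$\Sigma_4$ with one point $\frac14(1,1)$. The pull back of $-K_{\Sigma_4}$ is
$C+\frac12Q$, so $-K_{\Sigma_4}$ is ample of square $1$.

\begin{lemma}\label{present}
For $\mu=2,3$, the surface $\Sigma_\mu$ is the blow up of $\p^1\times\p^1$ along
the disjoint union of a connected curvilinear scheme of length $\mu$ and $7-\mu$
points. The pair $(\wt\Sigma_4,Q)$ is obtained from each of the following pairs
$(R,e)$ by blowing up distinct points, with $Q$ the transform of $e$.
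\begin{enumerate}
\item[(b)] $R$ is the blow up of $\p^1\times\p^1$ at a point and $e$ is the
exceptional curve. Three points lie on $e$ and four do not.
\item[(c)] $R=\F_2$ and $e$ is the negative section. Two points lie on $e$ and
six do not.
\item[(d)] $R=\p^1\times\p^1$ and $e$ is a ruling. Four points lie on $e$ and
four do not.
\end{enumerate}
\end{lemma}

\begin{proof}
The Weyl group of $E_8$ is transitive on subsystems of type $A_1$, and on those
of type $A_2$. So $\Pic\wt\Sigma_\mu$ has a standard basis $l,e_1,\dots,e_8$ in
which the $(-2)$-curves are the $e_i-e_{i+1}$ with $i<\mu$. A $(-1)$-class that
is nonnegative on all $(-2)$-curves is the class of an irreducible curve
\cite[\S8.2]{Dol12}. Contract $e_\mu,\dots,e_6$ and $l-e_7-e_8$, and then the
images of the $(-2)$-curves. The result has an even Picard lattice of rank $2$
and no curve of square $\le-2$, so it is $\p^1\times\p^1$. This gives the first
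statement.

The lines through $p_1$ define a ruling of $\wt\Sigma_4$ with section $Q$ and
eight singular fibers, each with two components. In $j$ of these fibers contract
the component that meets $Q$, and in the rest contract the other component. The
image of $Q$ is a section of square $j-4$ of a Hirzebruch surface. For $j=2$ and
$j=4$ this gives (c) and (d).

For (b), contract three fiber components that meet $Q$, and then contract the
image of $Q$ to a point $P$. The resulting surface has $K^2=4$, and $-K$ is
positive on all its curves. So it is del Pezzo, and is the blow up of
$\p^1\times\p^1$ at four points. No $(-1)$-curve passes through $P$, since its
transform would have square less than $-1$.
\end{proof}

For $\mu=2,3$ the next lemma is known \cite{Che08,CK14}. We include the short
proof.

\begin{lemma}\label{lc}
Let $D\equiv-K_{\Sigma_\mu}$ be an effective $\Q$-divisor. Then
$(\Sigma_\mu,D)$ is log canonical, except possibly at the singular point when
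$\mu=4$.
\end{lemma}

\begin{proof}
Suppose that it is not log canonical at a point $P$ other than the excluded one.
Take an anticanonical curve $C$ through $P$, from the above pencil if $\mu=4$.
The pair $(\Sigma_\mu,C)$ is log canonical at $P$. Replace $D$ by
$(D-\lambda C)/(1-\lambda)$, where $\lambda$ is maximal with $D\ge\lambda C$. By
convexity the new pair is still not log canonical at $P$, and now $D$ omits a
component of $C$.

\textbf{Case 1:} $P$ is a smooth point. If it lies on a component omitted by
$D$, then $\mult_PD\le D\cdot C=1$, a contradiction. Otherwise $\mu=4$,
$C=C_1+C_2$, $P\in C_1$, and $D=aC_1+\Omega$, where $\Omega$ contains neither
component. On $\Sigma_4$ we have
\[
D\cdot C_i=\tfrac12,\qquad C_i^2=-\tfrac34,\qquad C_1\cdot C_2=\tfrac54 .
\]
Intersecting with $C_2$ gives $a\le\frac25$. Hence
$\Omega\cdot C_1=\frac12+\frac34a<1$. By inversion of adjunction
$(\Sigma_4,C_1+\Omega)$ is log canonical at $P$, a contradiction.

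\textbf{Case 2:} $P$ is the $A_{\mu-1}$ point. Write the pull back of $D$ as
$\wt D+\sum a_iE_i$, and intersect $\wt D$ with the transform of $C$.

For $\mu=2$ this gives $\wt D\cdot E_1=2a_1\le1$, and inversion of adjunction
along $E_1$ gives a contradiction.

For $\mu=3$ it gives $\wt D\cdot(E_1+E_2)=a_1+a_2\le1$. Inversion of adjunction
then shows log canonicity along $E_1\cup E_2$ away from $E_1\cap E_2$. We may
assume $a_1\le\frac12$. Then $(\wt D+a_2E_2)\cdot E_1=2a_1\le1$, which settles
the remaining point.
\end{proof}

\begin{lemma}\label{bad}
Outside a closed subset of codimension at least $2$ in $(\p^1\times\p^1)^7$, the
seven points are distinct and their blow up has nef anticanonical class.
\end{lemma}

\begin{proof}
Call a tuple bad if two of its points coincide, or if the curves of bidegree
$(2,2)$ through it have a common component. The bad set is constructible, and
the conclusion holds outside it. It is enough to show that the general point of
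an irreducible divisor $Z\subset(\p^1\times\p^1)^7$ is not bad.

Such a point consists of distinct points. The divisor $Z$ cannot be a pull back
under all seven projections that forget one factor, so it dominates the product
of some six factors. These six points are then general, and their blow up is a
del Pezzo surface of degree $2$. Its anticanonical map is a finite morphism.
Hence the anticanonical curves through the seventh point have no common
component.
\end{proof}

\section{Uniqueness of Fano models}

Let $o\in B$ be a point of a smooth curve, with local parameter $t$. A
\emph{Fano model} is a projective fibration $V\to B$ where $V$ is a terminal
3-fold and $-K_V$ is ample over $B$. We do not assume that $V$ is
$\Q$-factorial.

\begin{definition}\label{special}
A Fano model $V$ is \emph{special at $o$} if one of the following holds.
\begin{enumerate}
\item The scheme theoretic fiber $V_o$ is $\Sigma_2$ or $\Sigma_3$.
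\item Near $V_o$ there is a smooth 3-fold $\wt V\to V$ whose fiber over $o$ is
the normal crossing divisor $\wt\Sigma_4+G$. Here $G\cong\p^2$ has normal bundle
$\sO(-2)$ and meets $\wt\Sigma_4$ in $Q$, and $\wt V\to V$ is the contraction of
$G$.
\end{enumerate}
\end{definition}

In the second case $V$ has a point $\frac12(1,1,1)$, the curve $Q$ is a smooth
conic in $G$, and $V_o=\Sigma_4$.

The next proof follows the Noether--Fano method for fibrations of Corti
\cite{Cor96} and Park \cite{Par01}. The point of index $2$ needs a separate
argument, because Lemma~\ref{lc} does not apply there.

\begin{proposition}\label{unique}
Let $V$ and $V'$ be Fano models over $B$. Suppose that $V$ is special at $o$ and
that $V'_o$ has irreducible support. Then every isomorphism of their generic
fibers extends to an isomorphism over a neighborhood of $o$.
\end{proposition}

\begin{proof}
Shrink $B$ so that it is affine and $V\rat V'$ is an isomorphism over
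$B\setminus\{o\}$. Put $F=V_o$, and let $F'$ be the support of $V'_o$. If $F$ and
$F'$ define the same valuation, then the map is an isomorphism in codimension
one. It is then an isomorphism, since both anticanonical classes are ample. So
suppose that $F$ is exceptional over $V'$ and $F'$ is exceptional over $V$.

Let $mD'$ be a general member of a very ample system $|-mK_{V'}|$, and let $D$ be
the transform of $D'$ on $V$. It does not contain $F$. Since $F$ is a fiber,
$K_V+D\sim_\Q0$ over $B$.

\textbf{Claim:} $a(F',V,D)\ge0$.

Suppose first that the center of $F'$ on $V$ is not the point of index $2$. By
Lemma~\ref{lc} and inversion of adjunction \cite[Theorem 5.50]{KM98}, the pair
$(V,F+D)$ is log canonical at a general point of this center. As $F$ is Cartier,
\[
a(F',V,D)\ge-1+\ord_{F'}F\ge0 .
\]

Suppose next that the center is the point of index $2$. Let $\wt D$ be the
transform of $D$ on $\wt V$, and put $c=\ord_GD$. For a general member $C$ of the
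pencil on $\wt\Sigma_4$,
\[
0\le\wt D\cdot C=1-2c .
\]
Therefore $a(G,V,D)=\frac12-c\ge0$. Moreover $\wt D|_G$ has degree $2c\le1$, so
$\wt D$ has multiplicity at most $1$ at every point of $G$. Hence
$(\wt V,\wt D)$ is canonical along $G$, and the claim follows.

Take a common resolution $p:U\to V$, $q:U\to V'$ that is an isomorphism over
$B\setminus\{o\}$. The divisor $q^*(K_{V'}+D')-p^*(K_V+D)$ is supported on $U_o$
and is numerically trivial over $B$. So it is a rational multiple of $U_o$. Its
coefficient along $F'$ is $a(F',V,D)\ge0$. Its coefficient along $F$ is
$-a(F,V',D')=-a(F,V')$, which is negative because $V'$ is terminal. This is a
contradiction.
\end{proof}

\section{Normal forms for $\Gamma\subset X$}

Fix a local type $\tau$. Let $X\to\Delta$ be the family of quadrics
\[
xy=z^2-\delta(t)w^2
\]
over a small disc with center $o$. We take $\delta$ with a double zero at $o$ if
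$\tau$ is (c), and with $\delta(o)\ne0$ otherwise. In case (c), the vertex of the
cone $X_o$ is an ordinary double point of $X$. The disc is shrunk when needed.

\begin{proposition}\label{normal}
There are a cover $\wt\Gamma\to\Delta$ of degree $7$ by a disjoint union of
discs, and a $\Delta$-morphism $\iota:\wt\Gamma\to X$, with the following
property. Let $\Gamma$ be the image of any $\Delta$-morphism that agrees with
$\iota$ to sufficiently high order over $o$. Then the blow up of $\Gamma$ over
$\Delta\setminus\{o\}$ extends to a morphism $f:Y\to X$ such that:
\begin{enumerate}
\item $Y$ is terminal, $-K_Y$ is $f$-ample, and the fibers of $f$ have dimension
at most $1$.
\item If $\tau$ is (a), (b) or (c), then $f$ has type $\tau$ at a point of $X_o$,
and $Y$ is a Fano model special at $o$.
\item If $\tau$ is (d), then there is a Francia flip $T\rat Y$, where $T$ is a
Fano model special at $o$. The flipped curve is the transform of a line of
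$X_o$, and $-K_Y$ is positive on every other curve of $Y_o$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Case (a).} Let $\mu$ be the multiplicity of $\gamma$. Write
$\Sigma_\mu$ as the blow up of $X_o$ along a scheme as in Lemma~\ref{present}.
Choose local coordinates $u,v,t$ on $X$ in which its component of length $\mu$ is
$t=v=u^\mu=0$. Write $\gamma$ as $g(u,t)=0$ with $g(u,0)=u^\mu$. Let $\iota$ be
the normalization of the union of the curve $v=g=0$ and of sections through the
other $7-\mu$ points.

Let $\sO$ be the local ring of $\gamma$. A perturbation of $\iota$ of high order
changes $u$ and $v$ by elements of $t\sO$. The new $u$ and $t$ still generate the
maximal ideal of $\sO$. So the new curve has the same local ring and the same
fiber over $o$.

Let $Y$ be the blow up of $\Gamma$. Its only singularity is the isolated $cA$
point $vv'=g(u,t)$. Since $\Gamma$ is a local complete intersection flat over
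$\Delta$, blowing up commutes with restriction to $X_o$. Hence $Y_o=\Sigma_\mu$.

\medskip
In the other three cases $\iota$ consists of seven sections, and only their
first order jets matter. We use the corresponding pair $(R,e)$ of
Lemma~\ref{present}. Through each marked point off $e$ we take one section. The
remaining sections are chosen as follows.

\textbf{Case (b).} Here $R$ is the blow up of $X_o$ at a point $P$. Take three
sections through $P$ whose velocities $v_1,v_2,v_3\in T_PX_o$ form a triangle,
with sides in the three marked directions on $e$. Their tangents in $X$ are
linearly independent.

Blow up $P$ and then the transform of $\Gamma$. The divisor $G_0$ over $P$ is a
plane blown up at three points off the line $e$. The transforms of the three
lines joining these points have normal bundle $\sO(-1)^2$. They cross $e$ at the
marked points.

\textbf{Case (c).} Blow up the double point of $X$. The exceptional divisor is a
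smooth quadric, and it meets the transform $R=\F_2$ of $X_o$ in the smooth conic
$e$. On this quadric take a line of one ruling through the first marked point,
and a line of the other ruling through the second. They meet at a point off $e$,
at which the map to $\Delta$ is smooth. Take a section through that point.

Now blow up the transform of $\Gamma$. The quadric becomes a surface $G_0$, and
the two lines acquire normal bundle $\sO(-1)^2$.

\textbf{Case (d).} Choose coordinates $(u,v)$ on $X_o=\p^1\times\p^1$ so that $e$
is $v=0$, with marked points $u_1,u_2,u_3,\infty$. Take the sections $u=u_i$,
$v=u_it$ for $i=1,2,3$. Let $Y$ be the blow up of $\Gamma$.

The normal bundle of $e$ in $X$ is trivial. The equation $v=ut$ defines a
subbundle $\sO(-1)$, which contains the directions of the three sections and is
tangent to $X_o$ only at $u=\infty$. It remains a subbundle of the normal bundle
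of the transform $e'\subset Y$, and that bundle has degree $-3$. Hence
$N_{e'/Y}=\sO(-1)\oplus\sO(-2)$.

Blow up $e'$. The exceptional divisor is $G_0=\F_1$. Its negative section has
normal bundle $\sO(-1)^2$, and it crosses the transform of $Y_o$ once, at the
fourth marked point.

\medskip
In each case we have a smooth 3-fold whose central fiber is the reduced union of
$G_0$ and the transform of $X_o$. We also have disjoint curves in $G_0$ with
normal bundle $\sO(-1)^2$. Each meets the other component transversally in one
point.

Flop these curves. On $G_0$ this contracts them, and the result is a plane $G$.
The anticanonical class of the 3-fold has degree $1$ on a line of $G$, so the
normal bundle of $G$ is $\sO(-2)$. On the other component the flop blows up the
remaining marked points. That component becomes $\wt\Sigma_4$, and it meets $G$
in $Q$. Contracting $G$ gives a terminal 3-fold $T$ with central fiber
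$\Sigma_4$. It is a Fano model special at $o$.

In cases (b) and (c), all these operations took place over a point of $X$. So
$Y=T$ maps to $X$ and has the required properties. In case (d) they form the
usual construction of the inverse of Francia's flip. The last assertion holds
because $Y_o$ is obtained from $\wt\Sigma_4$ by contracting one $(-1)$-curve,
and $e'$ is the image of $Q$.
\end{proof}

\section{Bertini links}

A link of type II over a smooth projective curve $B$ is a diagram
\[
X_1\longleftarrow Y_1\rat Y_2\longrightarrow X_2
\]
over $B$. The $X_i\to B$ are Mori fiber spaces, and the outer maps are divisorial
contractions. The middle map consists of inverse flips, at most one flop, and
flips, in this order \cite[Remark 3.10]{BLZ21}. So the anticanonical model $V$ of
$Y_1$ over $B$ is a Fano model, isomorphic to $Y_1$ in codimension one. We call
it the \emph{central model}.

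\begin{definition}
Such a link is a \emph{Bertini link} if the generic fiber $S$ of $Y_1\to B$ is a
del Pezzo surface of degree $1$ and Picard number $2$. Two Bertini links are
\emph{equivalent} if their surfaces $S$ are isomorphic over an isomorphism of the
base curves.
\end{definition}

The Bertini involution of $S$ acts on $\Pic(S)_\Q$ as the reflection that fixes
$K_S$. So it exchanges the two extremal contractions $S\to S_1$ and $S\to S_2$.
The centers of $Y_1\to X_1$ and $Y_2\to X_2$ are therefore birational curves that
dominate $B$. Their geometric genus is the \emph{genus} of the link, and it
depends only on the equivalence class.

\begin{lemma}\label{transfer}
Suppose that the central model of a Bertini link is special at $o$. Then a local
type that occurs in the link over $o$ occurs in every equivalent link, over the
corresponding point.
\end{lemma}

\begin{proof}
In any Bertini link the fibers of $X_1\to B$ have irreducible support, and the
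exceptional divisor of $Y_1\to X_1$ dominates $B$. So the fibers of the central
model $V$ have irreducible support. By Proposition~\ref{unique}, the central
models of the two links agree over a neighborhood of $o$.

Every variety of the link, and the base of each of its small contractions, is the
ample model over $B$ of a Weil divisor on $V$. This model depends only on the
class of the divisor in $\Pic(S)_\Q$, and its formation is local on $B$. The two
ends correspond to the boundary rays of the nef cone of $S$. Hence the two links
have the same steps near $o$, up to reversing their order.
\end{proof}

We use the following facts from \cite[Corollary 3.6, Proposition 4.3,
Theorem 4.28]{BLZ21}. The groupoid of birational maps between the Mori fiber
spaces of a birational class is generated by links and isomorphisms. Apart from
the trivial relations, which invert a link or compose it with isomorphisms, its
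relations are generated by \emph{elementary relations}. An elementary relation is
the cycle of links dominated by a rank $3$ fibration $U\to B_0$. All its
varieties are birational contractions of $U$ over $B_0$. The general fiber of
$U\to B_0$ is isomorphic in codimension one to a terminal weak Fano variety, and
it is a del Pezzo surface if it has dimension $2$.

The next result is due to Blanc and Yasinsky \cite[Theorem D]{BY20}. It is worded
there for blow ups of curves. We give a proof that applies to all divisorial
contractions.

\begin{proposition}\label{hom}
There is an integer $g_0$ with the following property. Let $\mathcal B$ be the
set of equivalence classes of Bertini links of genus at least $g_0$. There is a
homomorphism from the groupoid of birational maps between rational 3-fold Mori
fiber spaces to $\ast_{\mathcal B}\,\Z/2$ that sends each such link to the
generator of its class, and all other links and all isomorphisms to $1$.
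\end{proposition}

\begin{proof}
The trivial relations are respected. Consider an elementary relation, given by
$U\to B_0$, that contains a Bertini link of genus $g$ over $B$. Then $B_0$ is a
point or $B_0=B$.

\textbf{Case 1:} $B_0$ is a point. Then $U$ is isomorphic in codimension one to a
terminal weak Fano 3-fold. So it carries a big boundary $D\sim_\Q-K_U$ such that
$(U,D)$ is $\frac12$-log canonical. The push forwards of $D$ to $X_1$ and $Y_1$
have the same properties. The projective 3-folds that carry such a boundary form
a bounded family \cite[Corollary 1.2]{Bir21}. Hence the Betti numbers of $X_1$
and $Y_1$ are bounded by an absolute constant.

Let $e^{2,1}$ denote the coefficient of bidegree $(2,1)$ in the Hodge--Deligne
polynomial. It is additive and vanishes in dimension at most $1$. The exceptional
divisor of $Y_1\to X_1$ is birationally ruled over a curve of genus $g$.
Therefore
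\[
e^{2,1}(Y_1)-e^{2,1}(X_1)=-g .
\]
So $g$ is bounded, and we choose $g_0$ larger than the bound.

\textbf{Case 2:} $B_0=B$. The generic fiber of $U$ is a del Pezzo surface with a
birational morphism to $S$. Since $K_S^2=1$, it equals $S$. Both extremal
contractions of $S$ are birational. So every Mori fiber space of the relation has
base $B$, and its generic fiber, as a contraction of $S$, is $S_1$ or $S_2$.

A link of the relation whose central model has generic fiber $S$ passes from one
of these to the other, and it is equivalent to the given link. Any other link has
central model with generic fiber $S_i$. It preserves the index $i$ and is not a
Bertini link. Since the cycle closes up, the relation maps to an even power of one
generator.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\textbf{Step 1: the 3-fold.} Let $B=\p^1$, and choose distinct points
$o_1,\dots,o_s\in B$. Let $\delta$ be a binary form with a double zero at each
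$o_i$ for which $\tau_i$ is (c), two simple zeros different from all the $o_i$,
and no other zeros. The equation $xy=z^2-\delta w^2$ defines a rational 3-fold
$X$ in a $\p^3$-bundle over $B$. Its only singularities are ordinary double points
over the double zeros.

All fibers of $X\to B$ are integral. Since $\delta$ is not a square, the Picard
group of the generic fiber is generated by the hyperplane class $H$. Hence $X$ is
factorial and $X\to B$ is a Mori fiber space.

\textbf{Step 2: the curve.} By the Riemann existence theorem there is a smooth
connected cover $\wt\Gamma\to B$ of degree $7$ and genus at least $g_0$ that has,
over each $o_i$, the ramification required by Proposition~\ref{normal}. Let
$\mathcal P\subset B$ consist of the $o_i$, the zeros of $\delta$, the branch
points of the cover, and one further point $b_0$.

Near each $b\in\mathcal P$ choose a local $B$-morphism $\wt\Gamma\to X$, as
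follows. At $o_i$ use Proposition~\ref{normal} for $\tau_i$. At the other points
embed the scheme $\wt\Gamma_b$ in a smooth anticanonical curve contained in the
smooth locus of $X_b$, and extend this embedding over a disc. At $b_0$ require in
addition that the seven points be general.

\textbf{Claim:} There is a $B$-morphism $\wt\Gamma\to X$ that agrees with these
local morphisms to any given order, and such that for each $b\notin\mathcal P$
the seven points of $X_b$ satisfy the conclusion of Lemma~\ref{bad}.

Let $B'\to B$ be the double cover defined by $\sqrt\delta$. The two rulings of the
fibers are given by the conjugate functions $x/(z\pm\sqrt\delta\,w)$. So, away
from the zeros of $\delta$, the family $X$ is the Weil restriction of $\p^1$ from
$B'$. Let $\Gamma'$ be the normalization of $\wt\Gamma\times_BB'$. It is connected
because $7$ is odd. The $B$-morphisms $\wt\Gamma\to X$ correspond to the morphisms
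$h:\Gamma'\to\p^1$. The required agreement is ensured by prescribing finite jets
of $h$ at the points over $\mathcal P$.

Write $h=(h_0:h_1)$, with $h_0,h_1$ sections of a fixed line bundle of large
degree, and prescribe suitable jets of $h_0$ and $h_1$. The pairs with these jets
form an affine space $\mathcal A$. For each $b\notin\mathcal P$, evaluation at the
fourteen points over $b$ is a surjective affine map
$\mathcal A\to(\C^2)^{14}$. By Lemma~\ref{bad}, the pairs that have a common zero
over $b$, or that violate the claim at $b$, lie in a subset of codimension at
least $2$. These subsets vary algebraically with $b$, and $b$ moves in a curve.
So a general pair avoids all of them. This proves the claim.

Let $\Gamma\subset X$ be the image. It has degree $7$ over $B$, and it is smooth
away from the fibers over the $o_i$.

\textbf{Step 3: the link.} Glue the blow up of $\Gamma$ away from these fibers to
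the morphisms of Proposition~\ref{normal}. This gives $f:Y\to X$ with $Y$ terminal
and $-K_Y$ $f$-ample. In particular $Y$ is projective. The only exceptional
divisor is $K_Y-f^*K_X$, which is $\Q$-Cartier. Hence $Y$ is $\Q$-factorial and
$f$ is a divisorial contraction.

Let $T$ be obtained from $Y$ by the inverse flips over the points of type (d).
Then $-K_T$ is nef on every fiber $T_b$. Over the $o_i$ and $b_0$ it is even
ample. Over $b\notin\mathcal P$ it is nef by the claim. Over the other points of
$\mathcal P$, the fiber has Du Val singularities, and the transform of the chosen
anticanonical curve is irreducible, anticanonical and of square $1$.

For small $\varepsilon>0$, the transform of $-K_Y+\varepsilon f^*H$ is ample on
every fiber of $T$. On the fibers of type (d) this holds because $-K_T$ is ample.
On the others it holds because $-K_Y$ is nef there and $-K_Y+mf^*H$ is ample over
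$B$ for large $m$. So $T$ is projective. It is $\Q$-factorial and terminal, and
$\rho(T/B)=2$.

If (d) is in the list, then $-K_Y+f^*H$ is nef over $B$ and vanishes exactly on
the flipped curves. Its transform supports an extremal ray of $T$, and $T\rat Y$
is the flip of that ray. Otherwise $T=Y$.

The generic fiber $S$ of $T$ is a del Pezzo surface of degree $1$ and Picard
number $2$. Every fiber of $T$ is irreducible with $(-K_T)^2\cdot T_b=1$. So the
anticanonical morphism $T\to V$ over $B$ contracts no divisor, and $V$ is a Fano
model special at each $o_i$.

The Bertini involution $\sigma$ of $S$ extends to an automorphism of $V$. Near
the $o_i$ this is Proposition~\ref{unique}. Elsewhere $V$ is a family of Du Val
del Pezzo surfaces of degree $1$. It is locally a sextic
$\eta^2=\xi^3+a_4\xi+a_6$ in $\p(1,1,2,3)$, and $\sigma$ is $\eta\mapsto-\eta$.

Thus $\sigma$ induces a map $T\rat T$ that is a flop over $V$, or an isomorphism
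if $T=V$. It acts on $N^1(T/B)$ as a reflection, so it exchanges the two halves of
the two ray game. We obtain a Bertini link
\[
X\longleftarrow Y\dashleftarrow T\overset{\sigma}{\rat}T\rat Y\longrightarrow X .
\]
The induced map $\chi\in\Bir(X)$ is an involution. The link has genus at least
$g_0$, and $\tau_i$ occurs in it over $o_i$. By Lemma~\ref{transfer}, the types
$\tau_1,\dots,\tau_s$ occur, over distinct points, in every equivalent link.

\textbf{Step 4: the homomorphism.} The equivalence class of $\chi$ determines the
cover $\wt\Gamma\to B$ up to an automorphism of $B$. Varying the branch points, we
obtain involutions $\chi_j\in\Bir(X)$, $j\in I$, in continuum many distinct
classes.

Restrict the homomorphism of Proposition~\ref{hom} to $\Bir(X)$, and kill the
generators outside $I$. The resulting homomorphism sends $\chi_j$ to the $j$-th
generator. Since the $\chi_j$ are involutions, it is split surjective. A
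birational map $X\rat\p^3$ transports it to a homomorphism $\Phi$ on
$\Bir(\p^3)$. Up to conjugation by a fixed element of the target, $\Phi$ is
computed by the rule of Proposition~\ref{hom} from any factorization.

Hence, if $\Phi(\varphi)\ne1$, every factorization of $\varphi$ contains a link
equivalent to some $\chi_j$. By Step 3, all the $\tau_i$ occur in that link. \qed

\section{Proof of Theorem~\ref{mmp}}

The example comes from a semistable flip with points of index $3$ and $2$. This
class of flips is studied in \cite{KM92,Mor02}.

\begin{lemma}\label{germ}
There is a flipping germ $C\subset Y\to o\in Z$ with $C\cong\p^1$ and
$K_Y\cdot C=-\frac16$, whose only singularities are a point $\frac13(1,2,1)$ and a
point $\frac12(1,1,1)$. At the first, $C$ is the image of the axis of weight $2$.
At the second, it is the image of a coordinate axis.
\end{lemma}

\begin{proof}
Take a smooth toric surface germ along a chain of curves with squares
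$-5,-2,-1,-4$. Contract all of them except the $(-1)$-curve $C$. The resulting
surface $H$ has singularities $\frac19(1,2)$ and $\frac14(1,1)$, and
\[
K_H\cdot C=-1+\tfrac13+\tfrac12=-\tfrac16 .
\]
The curve $C$ contracts to a singularity $\frac17(1,2)$.

Smooth the two singular points by
\[
(xy=z^3+t)/\tfrac13(1,2,1,0),\qquad (xy=z^2+t)/\tfrac12(1,1,1,0).
\]
These local deformations extend to a deformation $Y$ of the germ $(H,C)$, and the
contraction of $C$ extends to $Y\to Z$ \cite[\S11.4]{KM92}. If $Y\to Z$ were
divisorial, then $Z$ would be a $\Q$-Gorenstein smoothing of $\frac17(1,2)$. No
such smoothing exists \cite[\S3]{KSB88}. So the germ is flipping.

At each singular point, $C$ is the image of the $x$-axis or the $y$-axis. Modulo
$\Z$, the point of index $2$ contributes $\frac12$ to $-K_Y\cdot C$. The point of
index $3$ contributes $\frac13$ for the $x$-axis and $\frac23$ for the $y$-axis.
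Only the second choice gives $\frac16$.
\end{proof}

Let $V\to Y$ be the weighted blow up with weights $\frac13(1,2,1)$. Its
exceptional divisor is $F\cong\p(1,1,2)$, with
\[
-K_V|_F=\sO(1),\qquad F|_F=\sO(-3).
\]
We keep the names $C$ and $F$ for their transforms. The curve $C$ meets $F$ only
at the vertex $P_1$, and $F\cdot C=\frac12$. Hence $K_V\cdot C=0$.

The singularities of $V$ are $P_1$ and the original point $P_2$ of index $2$, both
of type $\frac12(1,1,1)$. Blowing up $P_i$ produces a plane $G_i$ and raises
$K\cdot C$ by $\frac12$. We consider seven models over $Z$:
\begin{itemize}
\item $V$, and its blow ups $V_1,V_2,V_{12}$ at $P_1$, at $P_2$ and at both;
\item $Y$, and its blow up $Y_2$ at $P_2$;
\item the flop $V^+$ of $C\subset V$.
\end{itemize}
The model $V_{12}$ is smooth. Each of the seven contains a $K$-negative curve.

\begin{lemma}\label{closed}
A flop or a divisorial contraction over $Z$ takes each of these seven models to
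one of the seven.
\end{lemma}

\begin{proof}
On $V_1$ and $V_{12}$ the surface $F$ is $\F_2$, and $-K|_F$ is the class of a
ruling. The rulings are $K$-trivial and cover $F$, so they cannot be flopped. For
the same reason, no $K$-negative contraction contracts $F$ on these two models.

Apart from these rulings, the only $K$-trivial curves on the seven models are
$C\subset V$ and the flopped curve $C^+\subset V^+$, which is irreducible
\cite{Kol89}. So the only flop is the one between $V$ and $V^+$.

The surfaces $G_i$ and $\p(1,1,2)$ can be contracted only to points. This gives
the contractions
\[
V_{12}\to V_1\to V\to Y,\qquad V_{12}\to V_2\to V,\qquad V_2\to Y_2\to Y .
\]

It remains to show that the transform $F^+\subset V^+$ of $F$ cannot be
contracted. Since $F\cdot C>0$, it contains the $K$-trivial curve $C^+$. So it is
not contracted to a point. If it were contracted to a curve, a general fiber
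$\ell$ would satisfy
\[
K_{V^+}\cdot\ell=F^+\cdot\ell=-1 .
\]
A flop preserves canonical degrees, so the transform of $\ell$ on $F$ is an
irreducible member of $|\sO(2)|$. Such a curve misses the vertex, and hence misses
$C$. Therefore $F^+\cdot\ell=F\cdot\ell=-3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mmp}]
The singularity $o\in Z$ is isolated, hence algebraic \cite{Art69}. So it lies on
a normal projective 3-fold $\bar Z$ that is smooth elsewhere. Let $A$ be very
ample, and choose $m>0$ such that $\omega_{\bar Z}(mA)$ is globally generated. Let
$Z'\to\bar Z$ be the double cover branched along a general member of
$|2(m+1)A|$. It has two singular points, both isomorphic to $o\in Z$. Replace a
neighborhood of each by $V_{12}$. The result is a smooth projective 3-fold $W$.

Let $U\to Z'$ be any terminal projective model that is an isomorphism over the
smooth locus. Local sections of $\omega_{Z'}$ are regular on the small terminal
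modification given by Lemma~\ref{germ}, and hence on $U$. So, writing $A$ also for
its pull back, the base locus of $|K_U-A|$ lies over the two singular points. It
follows that $K_U$ is big, and that it is positive on every curve not contracted
to $Z'$.

Thus $W$ is of general type. By induction, every sequence of flops and divisorial
contractions starting from $W$ takes place over $Z'$. By Lemma~\ref{closed}, each
variety of such a sequence agrees with one of the seven models over a
neighborhood of either singular point. Its canonical class is therefore not nef.
\end{proof}

\end{document}
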